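\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}

\title{\bf Higher moduli of coisotropic submanifolds and the BFV-complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

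\begin{document}

\maketitle

\begin{abstract}
We compare the $\infty$-groupoid of Maurer--Cartan elements of the BFV-complex with the $\infty$-groupoid of coisotropic submanifolds and Hamiltonian isotopies, for Poisson and Jacobi manifolds.

The Maurer--Cartan elements whose Koszul complex is acyclic form an $\infty$-groupoid equivalent to that of framed, possibly singular, coisotropic subspaces. Counterexamples show that neither acyclicity nor the framing can be omitted.

For coisotropic sections of a vector bundle $E$ the framings split off. The geometric Maurer--Cartan elements are equivalent to the product of the coisotropic sections with the identity component of the gauge group of $E$. An isomorphism of groupoids due to Sch\"atz follows by passing to fundamental groupoids and dividing by the second factor.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Near a Lagrangian submanifold, the deformations modulo Hamiltonian isotopies form a linear space. For a coisotropic submanifold $S$ the problem is non-linear, and the deformations need not even form a manifold (\cite{Zambon}). Oh and Park described them by an $L_\infty$-algebra (\cite{OhPark}), whose gauge equivalence was matched with Hamiltonian equivalence in \cite{SZ} and \cite{LOTV}. This approach reaches actual, as opposed to formal, deformations only under an analyticity condition on the ambient structure.

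The BFV-complex needs no such condition. Replace the ambient Poisson manifold by a tubular neighbourhood $(E,\Pi)$ of $S$. In \cite{Moduli} Sch\"atz defined a groupoid $\hat{\mathcal C}(E,\Pi)$ of coisotropic sections and a groupoid $\hat{\mathcal D}_{\geo}(E,\Pi)$ of ``geometric'' Maurer--Cartan elements. His main theorem says that the former is the quotient of the latter by its ``pure'' morphisms. L\^e, Tortorella and Vitagliano extended the resulting bijection of moduli sets to Jacobi manifolds (\cite{LTV}).

Several questions remain. Sch\"atz expected both groupoids to be truncations of $\infty$-groupoids (\cite[Subsections 2.3 and 3.6]{Moduli}). The groups of pure automorphisms were not computed. Only graphs are covered. Finally, as observed in \cite[Remark 3.23]{SZ}, the relevant Maurer--Cartan elements are selected by hand, and there are symmetries between symmetries to be accounted for. We address all of these points.

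First we construct the expected $\infty$-groupoids and compare them in all degrees. Theorem \ref{thm:splitting} gives an equivalence
\begin{align*}
\fD_{\geo}^\infty\xrightarrow{\ \simeq\ }\fC_{\gr}^\infty\times\Gau_0(E)^\infty ,
\end{align*}
where $\fC^\infty_{\gr}$ is the $\infty$-groupoid of coisotropic sections and $\Gau_0(E)$ is the identity component of $\Gamma(GL(E))$. This implies the main theorem of \cite{Moduli} and identifies the groups of pure automorphisms with $\pi_1\Gau_0(E)$. The same theorem exhibits a convex open neighbourhood of zero in which \emph{all} Maurer--Cartan elements are geometric, and whose Maurer--Cartan elements model $\fC^\infty_{\gr}$ with no normalization and no quotient.

One would like to go further and identify all Maurer--Cartan elements with coisotropic subspaces. This is false (Proposition \ref{prop:counter}). Our main result, Theorem \ref{thm:main}, is a corrected statement for any Jacobi manifold $M$ and any vector bundle $V\to M$. The leading term of a Maurer--Cartan element is a section of $V$, and we call the element regular if the Koszul complex of this section is acyclic in positive degrees. The $\infty$-groupoid of regular elements is equivalent to that of coisotropic ideals equipped with a regular generating section, or \emph{framing}. The zero set need not be a graph, and it may be singular or non-reduced. For non-regular elements we prove only that they fibre over the coisotropic ideals. The fibres then contain, for instance, the classification of Lie algebras.

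Lastly, Theorem \ref{thm:nerve} treats the Maurer--Cartan equation with coefficients in differential forms, which records the symmetries between symmetries. Its geometric counterpart consists of coisotropic submanifolds of $M\times T^*[0,1]^n$.

The BFV-complex goes back to \cite{BF} and \cite{BV}. Existence and uniqueness of a charge for \emph{fixed} constraints are known, also for singular ones (\cite{HT}, \cite{Stasheff}, \cite{Herbig}, \cite{ML}). We use a relative version with parameters of the obstruction argument in these works, and combine it with Moser's path method. Tame cubes are borrowed from \cite{HS}, and the relative lifting of families is modelled on \cite{MW}.

Section \ref{s:geometric} constructs the geometric $\infty$-groupoids and Section \ref{s:algebraic} the algebraic ones. They are compared in Section \ref{s:comparison}.

\section{The $\infty$-groupoid of coisotropes}\label{s:geometric}

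In Subsection \ref{ss:sheaves} we attach an $\infty$-groupoid to any notion of smooth family. Hamiltonian families of coisotropic ideals are introduced in Subsection \ref{ss:coisotropes}, and their framings in Subsection \ref{ss:framings}.

\subsection{Sheaves and $\infty$-groupoids}\label{ss:sheaves}

A \emph{sheaf} $\fX$ is a sheaf of sets on the category of smooth manifolds. We call $x\in\fX(P)$ a \emph{family} over $P$ and write $x_p$ for its member at $p\in P$. ``Near $K$'' means on some open neighbourhood of $K$.

Let $\square^n=[0,1]^n\subset\RR^n$. A \emph{tame $n$-cube} of $\fX$ is a germ along $\square^n$ of a family which, near each face, is pulled back along the orthogonal projection to that face. Tame cubes form a cubical set $\fX^\infty$. An \emph{open box} $\sqcap\subset\square^n$ is the union of all faces but one.

Our model for $\infty$-groupoids is that of cubical Kan complexes (\cite{Kan}, \cite{Cisinski}). A map of cubical sets is a \emph{Kan fibration} if every lift of a cube given on an open box extends to the cube. It is a \emph{trivial fibration} if the same holds for lifts given on the whole boundary. A Kan fibration of Kan complexes has a long exact homotopy sequence. A trivial fibration is surjective and is a homotopy equivalence. In particular it induces isomorphisms of all homotopy groups and an equivalence of the fundamental groupoids, which we denote by $\tau_1$.

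\begin{Definition}
A map of sheaves $f:\fX\to\fY$ is \emph{soft} if, for every $y\in\fY(P)$ and every closed, possibly empty, $K\subset P$, each lift of $y$ defined near $K$ agrees near $K$ with a lift defined on $P$.
\end{Definition}

Soft maps are stable under composition and base change.

\begin{Lemma}\label{lemma:cubes}
Let $f:\fX\to\fY$ be a map of sheaves.
\begin{itemize}
\item[(a)] Every family defined near $\sqcap$ agrees near $\sqcap$ with one defined near $\square^n$.
\item[(b)] Suppose that for every tame cube $y$ of $\fY$, each germ of a lift of $y$ along an open box extends to a germ of a lift along the cube. Then $f^\infty$ is a Kan fibration. In particular $\fX^\infty$ is a Kan complex.
\item[(c)] If $f$ is soft, then $f^\infty$ is a trivial fibration.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $t=(t',t_n)$ and assume that the missing face is $\{t_n=1\}$.

\emph{(a):} Pull back along
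\begin{align*}
t\mapsto\big(t',\,\chi(t')t_n+(1-\chi(t'))\kappa(t_n)\big).
\end{align*}
Here $\chi$ is a cut-off function equal to $1$ near $\partial\square^{n-1}$ and supported close to it, and $\kappa$ is a uniformly small function equal to the identity near $0$. This map is the identity near $\sqcap$ and sends $\square^n$ into a prescribed neighbourhood of $\sqcap$.

\emph{(b):} By tameness, compatible tame cubes on the faces of $\sqcap$ glue to a germ along $\sqcap$. Extend this germ to a lift $x$ of $y$. Then $x$ is tame except possibly at the missing face. Reparametrize $t_n$ by a function which is the identity for $t_n\le 1-\varepsilon$, preserves $[1-\varepsilon,1]$ and equals $1$ near $1$. This makes $x$ tame. For small $\varepsilon$ it changes neither $y$ nor the given faces, since they are tame. For the last claim take $\fY$ to be a point and use (a).

\emph{(c):} The boundary data glue to a germ along $\partial\square^n$. Any extension of this germ is tame.
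\end{proof}

The next lemma is the familiar triviality of diffeological bundles over cubes (\cite[Chapter 8]{IZ}).

\begin{Lemma}\label{lemma:orbits}
Let a sheaf of groups act on $\fX$. Let $x$ be a family near $\square^n$ which is locally of the form $g\cdot x'$ with $x'$ constant. Then $x=g\cdot x_0$ near $\square^n$ for a single family $g$ with $g_0=1$.
\end{Lemma}

\begin{proof}
By connectedness all local models $x'$ lie in the orbit of $x_0$, so we may take $x'=x_0$. Suppose $x=g\cdot x_0$ on $(a,c)\times Q$ and $x=h\cdot x_0$ on $(b,d)\times Q$, where $a<b<c<d$. The family $h^{-1}g$ fixes $x_0$. Pull it back along a smooth map $(b,d)\to(b,c)$ which is the identity on some interval $(b,b')$, and call the result $k$. Then $g$ on $(a,b')\times Q$ and $hk$ on $(b,d)\times Q$ glue. Apply this to a fine grid, one coordinate direction at a time. Finally replace $g$ by $gg_0^{-1}$.
\end{proof}

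\subsection{Hamiltonian families of coisotropes}\label{ss:coisotropes}

Fix a \emph{Jacobi manifold}, i.e.\ a line bundle $L\to M$ with a Lie bracket on $\Gamma(L)$ such that
\begin{align*}
\{\lambda,f\lambda'\}=X_\lambda(f)\lambda'+f\{\lambda,\lambda'\}
\end{align*}
for certain vector fields $X_\lambda$. Poisson manifolds are examples with $L$ trivial, and a reader interested only in these may ignore $L$.

A smooth family $F_{p,t}\in\Gamma(L)$, $(p,t)\in P\times[0,1]$, is \emph{complete} if for each $p$ the vector fields $X_{F_{p,t}}$ integrate to a path of diffeomorphisms of $M$. It then generates bracket-preserving automorphisms $\phi_{p,t}$ of $L$ covering these diffeomorphisms. We let them act by push-forward, so that
\begin{align*}
\partial_t\phi_{p,t}=-\{F_{p,t},\phi_{p,t}(\cdot)\},\qquad \phi_{p,0}=\id .
\end{align*}
Let $\Ham(P)$ consist of the families of automorphisms which, locally on $P$, are time-one maps $\phi_{p,1}$. This is a sheaf of groups, because $\phi\phi'$ is generated by $F+\phi F'$ and $\phi^{-1}$ by $-\phi^{-1}F$.

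Differentiating $\phi_{p,t}^{-1}\partial_{p_i}\phi_{p,t}$ with respect to $t$ gives (compare \cite{Banyaga})
\begin{align*}
\partial_{p_i}\phi_{p,1}=-\{H_i,\phi_{p,1}(\cdot)\},\qquad H_i=\int_0^1\phi_{p,1}\phi_{p,t}^{-1}(\partial_{p_i}F_{p,t})\,dt .
\end{align*}
Using a partition of unity on $P$, we find for each $\phi\in\Ham(P)$ a form $H\in\Omega^1(P;\Gamma(L))$ with
\begin{align}\label{eq:generator}
d\phi=-\{H,\phi(\cdot)\}.
\end{align}
In particular, if $P\subset\RR^n$ is convex, $0\in P$ and $\phi_0=\id$, then $\phi$ is the time-one map of the globally defined family $F_{p,t}=\sum_i p_iH_i(tp)$.

Following \cite{Weinstein}, a \emph{coisotrope} is a sheaf of ideals $I\subset\mathcal C^\infty_M$ such that $I\cdot L$ is closed under the bracket. By the Leibniz rule it is enough to test this on generators. A closed submanifold is coisotropic exactly when its vanishing ideal is a coisotrope. We write $I_P$ for the sheaf of ideals on $M\times P$ generated by $I$. It is preserved by derivatives along $P$. If $I$ is the vanishing ideal of a closed submanifold $C$, then $I_P$ is that of $C\times P$, by Hadamard's lemma.

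\begin{Definition}
The sheaf $\fC$ of \emph{Hamiltonian families of coisotropes} assigns to $P$ the sheaves of ideals on $M\times P$ which, locally on $P$, are of the form $\phi(I_P)$ with $\phi\in\Ham(P)$ and $I$ a coisotrope.
\end{Definition}

A family is pulled back by taking the ideal generated by the pulled-back functions. By Lemma \ref{lemma:orbits}, $\pi_0\fC^\infty$ is the set of coisotropes modulo Hamiltonian isotopy.

\subsection{Framings}\label{ss:framings}

Fix a vector bundle $V\to M$ of rank $r$. The components of $s\in\Gamma(V)$ generate a sheaf of ideals $I_s$, and contraction with $s$ turns $\Gamma(\wedge V^*)$ into the Koszul complex of $s$. We call $s$ \emph{regular} if this complex is exact in positive degrees. The differential is linear over smooth functions. Hence regularity is a local property, and exactness persists after tensoring with a vector bundle.

Sections transverse to the zero section are regular. So are non-zero-divisors when $r=1$, and so are many singular moment maps (\cite{BHP}, \cite{HerbigSchwarz}).

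\begin{Definition}
A \emph{framing} of a coisotrope $I$ is a regular section $s$ with $I_s=I$. The sheaf $\fF$ of \emph{framed coisotropes} assigns to $P$ the smooth families $s$ of regular sections whose ideal $I_s$, formed on $M\times P$, belongs to $\fC(P)$. The subsheaf on which $I_s=I_P$ is denoted by $\fF_I$.
\end{Definition}

The definition of $\fF_I$ does not involve the bracket. The framings of a submanifold $C$ of codimension $r$ are the sections which are transverse to zero and have zero set $C$.

\begin{Lemma}\label{lemma:regular}
Every $s\in\fF(P)$ is regular as a section over $M\times P$.
\end{Lemma}

\begin{proof}
We may assume that $P=\RR^n$ and $I_s=\phi(I_P)$ for a time-one map $\phi$. Parallel transport along the flow lines lifts $\phi$ to a family of automorphisms of $V$. Applying its inverse, we reduce to $I_s=I_P$.

The components of $s_{tp}$ generate $I_{P\times\RR}$, and those of $\partial_ts_{tp}$ lie in this ideal. A partition of unity therefore gives a smooth family $a_{p,t}\in\Gamma(\End V)$ with $\partial_ts_{tp}=a_{p,t}s_{tp}$. Solving this linear equation yields $s_p=B_ps_0$ for a smooth family $B_p\in\Gamma(GL(V))$. So we may assume that $s$ is constant in $p$.

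For $k\ge1$ let $Z\subset\Gamma(\wedge^kV^*)$ be the closed subspace of cycles of $s_0$. Then $\Gamma(\wedge^{k+1}V^*)\to Z$ is a surjection of Fr\'echet spaces, and a cycle on $M\times P$ is a smooth map $P\to Z$. For a Fr\'echet space $W$ one has $\mathcal C^\infty(P,W)=\mathcal C^\infty(P)\hat\otimes_\pi W$, and $\hat\otimes_\pi$ preserves surjections of Fr\'echet spaces (\cite[Chapters 43, 44 and 50]{Treves}). Hence the cycle is a boundary.
\end{proof}

\section{The $\infty$-groupoid of the BFV-complex}\label{s:algebraic}

Subsection \ref{ss:BFV} lists the properties of the BFV-bracket that we need. Gauge families of Maurer--Cartan elements are defined in Subsection \ref{ss:gauge}. Subsection \ref{ss:extension} contains the homological input for the comparison.

\subsection{The BFV-complex}\label{ss:BFV}

Put
\begin{align*}
\cB^{(j,k)}=\Gamma\big(\wedge^j(V\otimes L^*)\otimes\wedge^kV^*\otimes L\big),\qquad \cB=\bigoplus_{j,k}\cB^{(j,k)} .
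\end{align*}
Thus $\cB^{(0,0)}=\Gamma(L)$ and $\cB^{(1,0)}=\Gamma(V)$. The \emph{total degree} $j-k$ is written as a superscript, and $k$ is the \emph{resolution degree}. We write $b_{[k]}$ for the component of $b$ of resolution degree $k$, and $\cB_{\ge k}$ for the associated filtration. Note that $\cB_{\ge r+1}=0$.

The space $\cB$ is a module over $\mathcal A=\Gamma(\wedge(V\otimes L^*)\otimes\wedge V^*)$. It carries a graded Lie bracket of total degree zero with the following properties. See \cite{Herbig} and \cite{Schaetz} for Poisson manifolds and \cite[Section 3]{LTV} for Jacobi manifolds.
\begin{itemize}
\item[(B1)] For each $b$ there is a graded derivation $X_b$ of $\mathcal A$ such that $[b,ab']=X_b(a)b'+(-1)^{|a||b|}a[b,b']$.
\item[(B2)] $[\cdot,\cdot]=[\cdot,\cdot]_G+\sum_{k\ge0}[\cdot,\cdot]_k$, where $[\cdot,\cdot]_k$ has bidegree $(k,k)$, and $[\cdot,\cdot]_G$ is the $\mathcal C^\infty(M)$-bilinear bracket of bidegree $(-1,-1)$ induced by the pairing $V\otimes(V^*\otimes L)\to L$.
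\item[(B3)] $[\cdot,\cdot]_0$ restricts to $\{\cdot,\cdot\}$ on $\Gamma(L)$.
\end{itemize}
We fix any such bracket. For $s\in\Gamma(V)$ the operator $\delta=[s,\cdot]_G$ is, up to signs, the Koszul differential of $s$ with coefficients in $\wedge(V\otimes L^*)\otimes L$.

\begin{Definition}
A \emph{charge} is an element $\Theta\in\cB^1$ with $[\Theta,\Theta]=0$. Its \emph{leading term} is $s=\Theta_{[0]}\in\Gamma(V)$ and its \emph{ideal} is $I_s$. The charge is \emph{regular} if $s$ is.
\end{Definition}

A BFV-complex is $\cB$ with the differential $[\Omega,\cdot]$ for a chosen charge $\Omega$. The map $\beta\mapsto\Omega+\beta$ identifies its Maurer--Cartan elements with the charges, so we work with the latter.

To treat families, let $\cR$ be one of the following differential graded Lie algebras:
\begin{itemize}
\item the space $\cB_P$ of smooth families over $P$, with $d=0$;
\item the space $\Omega(P;\cB)$ of $\cB$-valued forms on $P$, with the de~Rham differential $d$ and with the form degree added to the total degree.
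\end{itemize}
For $\Theta\in\cR^1$ put $R(\Theta)=d\Theta+\frac12[\Theta,\Theta]$. The component $\theta=\Theta_{[0]}$ is $s$ in the first case. In the second case it is $s+H$ with $H\in\Omega^1(P;\Gamma(L))$. In both cases $[\theta,\cdot]_G=\delta$, and (B2) gives
\begin{align}\label{eq:lowest}
R(\Theta)_{[0]}=R(\theta)_{[0]}+\delta\Theta_{[1]},\qquad \delta\cR_{[1]}=I_s\cR_{[0]} .
\end{align}
In a local frame $c^a$ of $V\otimes L^*$ write $s=\sum_ac^as_a$. The sections $s_a$ generate $I_sL$.

\begin{Lemma}\label{lemma:firstclass}
$R(\theta)_{[0]}$ lies in $I_s\cR$ if and only if $I_sL$ contains all $\{s_a,s_b\}$ and, in the second case, also all
\begin{align*}
\partial_is_a+\{H_i,s_a\}\quad\text{and}\quad\partial_iH_j-\partial_jH_i+\{H_i,H_j\}.
\end{align*}
In particular the ideal of a charge is a coisotrope.
\end{Lemma}

\begin{proof}
Expand $R(\theta)$ by (B1). Each term in which a derivation acts on some $c^a$ contains a factor $s_a$. By (B3), the remaining terms of resolution degree zero are, up to sign, the listed expressions multiplied by $c^ac^b$, $dp_i\,c^a$ and $dp_i\,dp_j$ respectively. The last claim follows from \eqref{eq:lowest}.
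\end{proof}

\subsection{The gauge group}\label{ss:gauge}

The following is a version with parameters of the integrability lemma in \cite[Subsection 4.1]{Moduli}.

\begin{Lemma}\label{lemma:flow}
Let $\gamma_{p,t}\in\cB^0$ be a smooth family such that $F=\gamma_{[0]}$ is complete, with flow $\phi$. Then $\partial_tb=-[\gamma_{p,t},b]$ has a unique solution for each initial value, and it is smooth in $p$. The solution operators $\psi_{p,t}$ are automorphisms of the filtered graded Lie algebra $\cB$. On leading terms they act by a path of automorphisms of $V$ which starts at the identity and covers the same diffeomorphisms as $\phi_{p,t}$.
\end{Lemma}

\begin{proof}
By (B2) we have $[\gamma,\cdot]=N+N'$, where $N=[F,\cdot]_0+[\gamma_{[1]},\cdot]_G$ preserves the bidegree and $N'$ raises the resolution degree. By (B1), $N(fb)=X(f)b+fNb$ for a vector field $X$ independent of $b$. Taking $b\in\Gamma(L)$ and using (B3) shows that $X=X_F$. Hence $-N$ generates vector bundle automorphisms $T_{p,t}$ covering the flow of $X_F$.

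After the substitution $b=Tb'$ the equation becomes $\partial_tb'=-T^{-1}N'Tb'$. This is triangular with respect to the resolution degree, so it is solved uniquely by finitely many integrations. Thus $\psi$ is invertible and induces $T$ on the associated graded space. Finally $[\psi b_1,\psi b_2]$ and $\psi[b_1,b_2]$ solve the same initial value problem.
\end{proof}

Let $\Inn(P)$ consist of the families which are locally time-one maps $\psi_{p,1}$. The formulas of Subsection \ref{ss:coisotropes} apply verbatim, so $\Inn$ is a sheaf of groups and the analogue of \eqref{eq:generator} holds. A flow is \emph{pure} if $\gamma\in\cB^0_{\ge1}$. Every smooth family in $\cB^0_{\ge1}$ generates a flow, since $F=0$.

\begin{Definition}
A \emph{gauge family} is a family of charges which is locally of the form $\psi_p\Theta$, with $\psi\in\Inn(P)$ and $\Theta$ constant. Gauge families form a sheaf $\fD_{\all}$. Those with regular members form the subsheaf $\fD$.
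\end{Definition}

By Lemma \ref{lemma:flow}, regularity is gauge invariant, and the ideal of $\psi\Theta$ is the image under $\phi$ of the ideal of $\Theta$. Taking leading terms and ideals therefore gives maps
\begin{align*}
\fD\to\fF\to\fC\qquad\text{and}\qquad\fD_{\all}\to\fC .
\end{align*}

\subsection{Regular Maurer--Cartan elements}\label{ss:extension}

\begin{Lemma}\label{lemma:extension}
Let $\theta\in\cR^1$ have resolution degree zero, and assume that its component $s$ is regular on $M\times P$.
\begin{itemize}
\item[(a)] Assume $R(\theta)_{[0]}\in I_s\cR$. Let $\Theta'$ be a solution of $R(\Theta')=0$, $\Theta'_{[0]}=\theta$ near a closed set $K\subset P$. Then there is a solution on all of $P$ which agrees with $\Theta'$ near $K$.
\item[(b)] Let $\cR=\cB_P$ and let $\Theta$ be a family of charges with leading term $s$. If $z\in\cR^1$ satisfies $[\Theta,z]=0$ and $z_{[0]}\in I_s\cR$, then $z=[\Theta,\gamma]$ for some $\gamma\in\cR^0_{\ge1}$.
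\end{itemize}
\end{Lemma}

\begin{proof}
\emph{(a):} Start with $\Theta=\theta+\chi(\Theta'-\theta)$, where $\chi$ is a cut-off function on $P$ equal to $1$ near $K$. Suppose inductively that $\Theta_{[0]}=\theta$, that $\Theta=\Theta'$ near $K$, and that $R=R(\Theta)\in\cR_{\ge k}$.

We claim that $R_{[k]}=-\delta\eta$ for some $\eta\in\cR^1$ of resolution degree $k+1$. For $k=0$ this follows from \eqref{eq:lowest}. For $k\ge1$, the component of resolution degree $k-1$ of the Bianchi identity $dR+[\Theta,R]=0$ reads $\delta R_{[k]}=0$, and regularity applies.

Now $R$ vanishes near $K$, and $\delta$ is $\mathcal C^\infty(P)$-linear. Multiplying $\eta$ by a function on $P$, we can thus arrange that $\eta$ vanishes near $K$ as well. By (B2),
\begin{align*}
R(\Theta+\eta)=R+d\eta+[\Theta,\eta]+\tfrac12[\eta,\eta]\equiv R_{[k]}+\delta\eta=0\pmod{\cR_{\ge k+1}} .
\end{align*}
The induction ends because $\cR_{\ge r+1}=0$.

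\emph{(b):} Suppose $z\in\cR_{\ge k}$. Then $z_{[k]}=\delta\eta$ with $\eta\in\cR^0$ of resolution degree $k+1$. For $k=0$ this is the hypothesis. For $k\ge1$ it holds because $[\Theta,z]=0$ implies $\delta z_{[k]}=0$. The element $z-[\Theta,\eta]$ is a cocycle in $\cR_{\ge k+1}$, and we repeat the argument.
\end{proof}

\section{Equivalence of the deformation $\infty$-groupoids}\label{s:comparison}

Subsection \ref{ss:moser} shows that a gauge family of regular charges can be recognized from its ideal. Theorem \ref{thm:main} follows in Subsection \ref{ss:main}, and Subsection \ref{ss:counter} shows that its hypotheses are needed. We specialize to coisotropic sections in Subsection \ref{ss:splitting}. Subsection \ref{ss:nerve} deals with symmetries between symmetries.

\subsection{Relating the families}\label{ss:moser}

\begin{Proposition}\label{prop:moser}
Let $\Theta$ be a smooth family of charges over $P$ whose leading term $s$ belongs to $\fF(P)$. Then $\Theta$ is a gauge family. If $P=\RR^n$ and $I_s=I_P$, then $\Theta_{tp}=\psi_{p,t}\Theta_0$ for a pure flow $\psi$.
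\end{Proposition}

\begin{proof}
We begin with the second claim. Consider the family $\Theta_{tp}$ over $P\times\RR$. Its leading term generates $I_{P\times\RR}$ and is regular by Lemma \ref{lemma:regular}. Put $z=\partial_t\Theta_{tp}$. Differentiating $[\Theta_{tp},\Theta_{tp}]=0$ gives $[\Theta_{tp},z]=0$. The components of $z_{[0]}=\partial_ts_{tp}$ lie in $I_{P\times\RR}$. So Lemma \ref{lemma:extension}(b) provides a smooth family $\gamma_{p,t}\in\cB^0_{\ge1}$ with
\begin{align*}
\partial_t\Theta_{tp}=[\Theta_{tp},\gamma_{p,t}]=-[\gamma_{p,t},\Theta_{tp}] .
\end{align*}
By the uniqueness in Lemma \ref{lemma:flow}, $\Theta_{tp}=\psi_{p,t}\Theta_0$ for the flow $\psi$ of $\gamma$.

The first claim is local. We may assume that $P=\RR^n$ and $I_s=\phi(I_P)$, with $\phi$ the time-one map of some $F$. Let $\psi$ be the time-one map of $F$ regarded as a family in $\cB^0$. The second claim applies to $\psi^{-1}\Theta$, so $\Theta$ is a gauge family.
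\end{proof}

\subsection{An equivalence for regular Maurer--Cartan elements}\label{ss:main}

\begin{Theorem}\label{thm:main}
Let $M$ be a Jacobi manifold and $V\to M$ a vector bundle.
\begin{itemize}
\item[(a)] The map $\fD\to\fF$ is soft. Hence $\fD^\infty\to\fF^\infty$ is a trivial fibration from the $\infty$-groupoid of regular charges to that of framed coisotropes.
\item[(b)] The maps $\fD_{\all}^\infty\to\fC^\infty$ and $\fD^\infty\to\fC^\infty$ are Kan fibrations. The fibre of the second one over $I$ is equivalent to $\fF_I^\infty$.
\end{itemize}
Consequently every regular charge $\Theta$, with leading term $s$ and ideal $I$, gives a long exact sequence
\begin{align*}
\cdots\to\pi_n(\fF_I^\infty,s)\to\pi_n(\fD^\infty,\Theta)\to\pi_n(\fC^\infty,I)\to\pi_{n-1}(\fF_I^\infty,s)\to\cdots .
\end{align*}
\end{Theorem}

\begin{proof}
\emph{(a):} Let $s\in\fF(P)$ and let $\Theta'$ be a lift of $s$ near a closed set $K$. By Lemma \ref{lemma:regular}, $s$ is regular on $M\times P$. Locally $I_sL=\phi(I_PL)$, which is closed under the bracket. Lemmas \ref{lemma:firstclass} and \ref{lemma:extension}(a) thus give a smooth family of charges over $P$ which has leading term $s$ and agrees with $\Theta'$ near $K$. It is a gauge family by Proposition \ref{prop:moser}.

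\emph{(b):} Take a tame cube of $\fC$. By Lemma \ref{lemma:orbits} it equals $\phi(I_P)$ on a convex neighbourhood $P$ of $\square^n$, with $\phi_0=\id$. By the remark after \eqref{eq:generator}, $\phi$ is the time-one map of a family $F$ defined on all of $P$. Let $\psi\in\Inn(P)$ be the time-one map of the same $F$.

Let $\Theta$ be a lift of the cube near an open box. Then $\psi^{-1}\Theta$ is a section of the sheaf of gauge families with constant ideal $I$. By Lemma \ref{lemma:cubes}(a) it extends to a section near $\square^n$, and applying $\psi$ gives an extension of $\Theta$ as a lift. The same argument works for regular charges. By Lemma \ref{lemma:cubes}(b) both maps are Kan fibrations.

The fibre of $\fD\to\fC$ over $I$ maps to $\fF_I$ by a base change of the soft map in (a). Lemma \ref{lemma:cubes}(c) finishes the proof.
\end{proof}

On connected components, (a) says the following. Every framing is the leading term of a charge. Two regular charges are gauge equivalent if and only if their ideals are joined by a Hamiltonian isotopy along which one leading term can be deformed into the other through framings.

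\subsection{Two counterexamples}\label{ss:counter}

Let $E\to S$ be a vector bundle, put $M=E$, and let $V=\mathcal E$ be the pull back of $E$ to its own total space. We regard $s\in\Gamma(\mathcal E)$ as a map $(x,y)\mapsto s(x,y)\in E_x$, where $y\in E_x$. A charge is \emph{normalized} if $s(x,y)=y-\mu(x)$ for some $\mu\in\Gamma(E)$. The setting of \cite{Moduli} is that of a \emph{coisotropic vector bundle} $(E,\Pi)$: the structure on $E$ is Poisson, the zero section is coisotropic, and $\Omega$ is a normalized charge with $\mu=0$.

\begin{Proposition}\label{prop:counter}
\begin{itemize}
\item[(a)] For every non-empty $M$ and every $V$ of rank $r\ge2$ there are gauge inequivalent charges with the same leading term. Hence regularity cannot be omitted from Theorem \ref{thm:main}(a).
\item[(b)] There is a coisotropic vector bundle with two normalized charges which are not gauge equivalent, although a Hamiltonian diffeomorphism maps one zero set to the other. Hence framings cannot be omitted.
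\end{itemize}
\end{Proposition}

\begin{proof}
\emph{(a):} Let $0\ne\Theta\in\cB^{(r,r-1)}$. By (B2), $[\Theta,\Theta]$ has components only in bidegrees $(j,k)$ with $j\ge2r-1>r$, so it vanishes. Both $\Theta$ and $0$ are charges with leading term $0$. They are inequivalent because the gauge group acts linearly.

\emph{(b):} Take $E=\RR^2\to\RR$ and $\Pi=\rho\,\partial_x\wedge\partial_y$ with $\rho=x^2+y^2$. All curves are coisotropic. Since $r=1$, every section of $\mathcal E$ is a charge. Let $F$ be a smooth function of $\rho$ which vanishes near $0$ and equals $\frac{\pi}{2}\log\rho$ for $\rho\ge\frac12$. It is complete, and its time-one map is the rotation by $\pi$ on $\{\rho\ge\frac12\}$. This maps the line $y=1$ to the line $y=-1$.

Every Hamiltonian flow fixes the origin. By Lemma \ref{lemma:flow}, the sign of $s(0,0)$ is therefore gauge invariant. It distinguishes the charges $y-1$ and $y+1$.
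\end{proof}

Part (b) does not contradict \cite{Moduli}, where isotopies have to stay within the graphs. To see how much information non-regular charges carry, let $M$ be a point. The charges in $\cB^{(2,1)}=\wedge^2V\otimes V^*$ are the Lie brackets on $V^*$. All of them have leading term zero, and gauge equivalent ones are isomorphic.

\subsection{A splitting for coisotropic sections}\label{ss:splitting}

We keep $M=E$ and $V=\mathcal E$, with any Jacobi structure on $E$. Let $\fC_{\gr}\subset\fC$ consist of the families whose members are vanishing ideals of graphs. Such a family is the vanishing ideal of the graph of a smooth family of sections $\mu_p$, with which we identify it. Let $\fF_{\gr}$ and $\fD_{\gr}$ be the preimages of $\fC_{\gr}$.

Write $s'(x,y)\in\End(E_x)$ for the derivative of $s$ with respect to $y$. A framing of the graph of $\mu$ is transverse to zero, so
\begin{align*}
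A(x)=s'(x,\mu(x))
\end{align*}
is invertible. Let $\Gau(E)$ be the sheaf of smooth families in $\Gamma(GL(E))$, and let $\Gau_0(E)$ be its identity component. By smooth approximation, $\Gau(E)^\infty$ has the usual homotopy groups of $\Gamma(GL(E))$.

As in \cite{Moduli}, a charge is \emph{geometric} if a pure flow carries a normalized charge to it. Fix a fibre metric on $E$ and let $\mathcal U\subset\cB^1$ be defined by the pointwise inequality $\|s'-1\|<\frac12$. This set is convex, is open in the Whitney $\mathcal C^1$-topology, and contains every normalized charge. Let $\fD_{\geo}$, $\fD_{\nor}$ and $\fD_{\mathcal U}$ consist of the gauge families whose members are geometric, normalized and in $\mathcal U$ respectively.

\begin{Theorem}\label{thm:splitting}
A charge is geometric if and only if its leading term is transverse to zero, its zero set is a graph, and $A$ lies in $\Gau_0(E)$. Every charge in $\mathcal U$ is geometric. The maps
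\begin{align*}
(\mu,A):\ &\fD_{\gr}\to\fC_{\gr}\times\Gau(E), & \mu:\ &\fD_{\nor}\to\fC_{\gr},\\
(\mu,A):\ &\fD_{\geo}\to\fC_{\gr}\times\Gau_0(E), & \mu:\ &\fD_{\mathcal U}\to\fC_{\gr}
\end{align*}
are soft. Hence they induce trivial fibrations of $\infty$-groupoids.
\end{Theorem}

\begin{proof}
We first show that $\fF_{\gr}\to\fC_{\gr}\times\Gau(E)$ is soft. Let $(\mu,A)$ be a family over $P$, and let $s$ be a lift on a neighbourhood $U$ of a closed set $K$. Choose $\chi:P\to[0,1]$ supported in $U$ and equal to $1$ near $K$. Put $v=y-\mu_p(x)$ and define, for $p\in U$,
\begin{align*}
\tilde s_p(x,y)=\Big(\int_0^1s_p'\big(x,\mu_p(x)+\tau\chi(p)v\big)\,d\tau\Big)v .
\end{align*}
Where $\chi(p)=0$ this equals $A_p(x)v$, and we use that formula outside $U$. Where $\chi(p)>0$ it equals $\chi(p)^{-1}s_p(x,\mu_p(x)+\chi(p)v)$. So $\tilde s$ is smooth, vanishes exactly on the graph of $\mu$, has fibre derivative $A$ there, and agrees with $s$ near $K$. This is the required lift.

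By Theorem \ref{thm:main}(a), the map $\fD_{\gr}\to\fC_{\gr}\times\Gau(E)$ is soft as well. So is $\fD_{\nor}\to\fC_{\gr}$, which is the base change of $\fD\to\fF$ along $\mu\mapsto y-\mu$.

Next we characterize the geometric charges. By Lemma \ref{lemma:flow}, a pure flow multiplies $s$ by a path in $\Gamma(GL(\mathcal E))$ starting at the identity. It thus preserves transversality, the zero set and the component of $A$. This proves necessity.

Conversely, let $\Theta$ satisfy the three conditions. Its zero set is coisotropic by Lemma \ref{lemma:firstclass}, so there is a normalized charge $\Theta'$ with the same $\mu$. Choose a smooth path $A_t$ from $1$ to $A$ which is constant near its ends. By softness, $(\mu,A_t)$ lifts to a path from $\Theta'$ to $\Theta$. This path has constant ideal, so it comes from a pure flow by Proposition \ref{prop:moser}. Hence $\Theta$ is geometric. Softness for $\fD_{\geo}$ now follows by base change.

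Finally suppose $\|s'-1\|<\frac12$. Then $y\mapsto y-s(x,y)$ is a contraction of $E_x$, so $s$ has exactly one zero in each fibre. As $s'$ is invertible, $s$ is transverse to zero and the zeros form the graph of a smooth section. The segment from $1$ to $A$ consists of invertible elements. Hence the charges in $\mathcal U$ are geometric. To prove softness for $\fD_{\mathcal U}$, repeat the first step with $\tilde s=\chi s+(1-\chi)v$. This section satisfies the same inequality and vanishes on the graph of $\mu$, so it is a framing of that graph. Now apply Theorem \ref{thm:main}(a).
\end{proof}

Let $(E,\Pi)$ be a coisotropic vector bundle. We recall the two groupoids of \cite{Moduli}. A morphism of $\hat{\mathcal C}(E,\Pi)$ is represented by a \emph{Hamiltonian homotopy}, i.e.\ a Hamiltonian flow $\phi_t$ moving the graph of $\mu_0$ through graphs $\mu_t$. Two of these are identified if they are joined by an \emph{isotopy}. This is a smooth family of Hamiltonian homotopies, with a smooth family of generators, whose end points $\mu_0$ and $\mu_1$ are fixed. Composition is concatenation. The groupoid $\hat{\mathcal D}_{\geo}(E,\Pi)$ is defined in the same way from the flows of Lemma \ref{lemma:flow} and geometric charges. A morphism in it is \emph{pure} if a pure flow represents it.

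\begin{Lemma}\label{lemma:truncation}
$\tau_1\fC_{\gr}^\infty\cong\hat{\mathcal C}(E,\Pi)$ and $\tau_1\fD^\infty_{\geo}\cong\hat{\mathcal D}_{\geo}(E,\Pi)$.
\end{Lemma}

\begin{proof}
The two proofs are identical, and we give the first. Send a Hamiltonian homotopy to the path $\mu_t$, reparametrized so as to be constant near its ends. After reparametrization an isotopy gives a tame square, and concatenation is respected. This defines a functor which is the identity on objects. It is full by Lemma \ref{lemma:orbits} and \eqref{eq:generator}.

For faithfulness, note first that reparametrizations of $[0,1]$ fixing the end points form a convex set, so they do not change the isotopy class. Next, two Hamiltonian homotopies $\phi$ and $\phi'$ with the same path are isotopic. Indeed $k_t=\phi_t^{-1}\phi'_t$ preserves the graph of $\mu_0$, and $\phi_tk_{ut}$, $u\in[0,1]$, is an isotopy.

Finally let $\mu_{t,u}$ be a tame homotopy of paths with fixed end points. By Lemma \ref{lemma:orbits} it has the form $g_{t,u}\cdot\mu_0$. Since $g_{0,u}$ fixes $\mu_0$, equation \eqref{eq:generator} shows that $g_{t,u}g_{0,u}^{-1}$ is an isotopy between Hamiltonian homotopies with the two given paths.
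\end{proof}

\begin{Corollary}\label{cor:groupoids}
The functor
\begin{align*}
\hat{\mathcal D}_{\geo}(E,\Pi)\to\hat{\mathcal C}(E,\Pi)\times\tau_1\Gau_0(E)^\infty
\end{align*}
is an equivalence and is surjective on objects. A morphism is pure if and only if its image in $\hat{\mathcal C}(E,\Pi)$ is an identity. The pure automorphisms of any object form a group isomorphic to $\pi_1\Gau_0(E)$. The quotient of $\hat{\mathcal D}_{\geo}(E,\Pi)$ by the pure morphisms is isomorphic to $\hat{\mathcal C}(E,\Pi)$.
\end{Corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:splitting} and Lemma \ref{lemma:truncation}. A pure flow keeps $\mu$ constant. Conversely, let a morphism have image $(\id_\mu,[A_t])$. Lift the path $(\mu,A_t)$ with the same end points as the morphism. The lift is pure by Proposition \ref{prop:moser}, and it represents the morphism because the functor is faithful. The remaining claims follow, since $\tau_1\Gau_0(E)^\infty$ is connected.
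\end{proof}

The last statement of the corollary is the main theorem of \cite{Moduli}. The second factor is not trivial in general. For the cotangent bundle of the two-torus $T^2$, the orientation-preserving automorphisms satisfy
\begin{align*}
\Gamma(GL_+(E))\simeq\mathcal C^\infty(T^2,S^1)\simeq\mathbb Z^2\times S^1 ,
\end{align*}
so each geometric charge has an infinite cyclic group of pure automorphisms. This group of sections is also disconnected. Hence, in the characterization of geometric elements in \cite[Subsection 3.4]{Moduli}, $\Gamma(GL_+(\mathcal E))$ should be replaced by its identity component.

\subsection{Symmetries between symmetries}\label{ss:nerve}

We return to general $M$ and $V$. The sheaves above forget which Hamiltonian generates a given motion. Deformation theory retains this information by solving the Maurer--Cartan equation with coefficients in differential forms (\cite{Hinich}). The elements of $\cB$ of negative degree then enter as higher symmetries.

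Let $\mathfrak M(P)$ be the set of $\Theta\in\Omega(P;\cB)^1$ such that $R(\Theta)=0$ and every $s_p$ is transverse to zero. Then $\mathfrak M^\infty$ is a tame cubical version of Hinich's nerve.

\begin{Definition}
A \emph{framed coisotropic suspension} over $P$ is a pair $(s,h)$ as follows. The first entry is a smooth family of sections transverse to zero, with zero set $C\subset M\times P$. The second is a section of $T^*P\otimes L$ over $C$. For an extension $H$ of $h$ to $M\times P$ we require that
\begin{align*}
\{s_a,s_b\},\qquad\partial_is_a+\{H_i,s_a\},\qquad\partial_iH_j-\partial_jH_i+\{H_i,H_j\}
\end{align*}
vanish on $C$. These pairs form a sheaf $\mathfrak S$.
\end{Definition}

The first two conditions say that $I_sL$ is a subalgebra which is preserved by the operators $\partial_i+\{H_i,\cdot\}$. It follows that the conditions do not depend on the choice of $H$.

For a Poisson manifold $M$ they have a direct meaning. Equip $T^*P$ with the bracket $\{\xi_i,p_j\}=\delta_{ij}$. The three expressions are then the brackets among the functions $s_a$ and $\xi_i+H_i$. So the conditions say that the graph of $-h$ over $C$ is a coisotropic submanifold of $M\times T^*P$. This is the coisotropic analogue of the suspension of a Lagrangian isotopy. A Kan complex of Lagrangian cobordisms is studied in \cite{KS}.

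\begin{Theorem}\label{thm:nerve}
The map $\mathfrak M\to\mathfrak S$, $\Theta\mapsto(s,H|_C)$, is soft. Hence $\mathfrak M^\infty\to\mathfrak S^\infty$ is a trivial fibration.

For a coisotropic vector bundle $(E,\Pi)$, it restricts to a trivial fibration from the part of $\mathfrak M^\infty$ on which $s=y-\mu$ to the $\infty$-groupoid whose $n$-cubes are the tame coisotropic sections of $E\times T^*\square^n\to S\times\square^n$.
\end{Theorem}

\begin{proof}
The section $s$ is transverse to zero on $M\times P$. It is therefore regular there, and $I_s$ is the vanishing ideal of $C$. By \eqref{eq:lowest} and Lemma \ref{lemma:firstclass} the map is well defined.

Let $(s,h)\in\mathfrak S(P)$, and let $\Theta'$ be a lift near a closed set $K$, with $\Theta'_{[0]}=s+H'$. Using a cut-off function on $P$, choose an extension $H$ of $h$ which agrees with $H'$ near $K$. By Lemma \ref{lemma:firstclass}, the element $\theta=s+H$ satisfies the hypothesis of Lemma \ref{lemma:extension}(a), which provides the required lift.

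The second claim follows by base change to the pairs with $s=y-\mu$. For these we have $C\cong S\times P$, and $(\mu,-h)$ is a coisotropic section of $E\times T^*P$.
\end{proof}

\end{document}
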